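\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IF}{I_{\mathrm F}}
\newcommand{\IE}{I_{\mathrm E}}
\newcommand{\IFn}{I_{\mathrm F,n}}
\newcommand{\Ind}[1]{\mathbf{1}[#1]}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Exact Redundancy of Relative Entropy Coding\\ over the Functional Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Relative entropy coding asks how much a sender holding $X\sim P_X$ must communicate for a receiver to output $Y\sim P_{Y\mid X}$. Hill, Alajaji, Linder and Flamich located the optimal rate $H^*$ between the functional information $\IF$ and $\IF+1$ nats. Later work removed their boundedness assumption and refined the upper bound, but a gap of at least $1-\gamma$ nats remained for every channel, where $\gamma$ is Euler's constant.

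In this paper, we determine the redundancy $H^*-\IF$ in two settings. In the one-shot setting, we show that its supremum over all channels with $\IF=a$ is exactly $-(e^a-1)\ln(1-e^{-a})$, for every $a>0$. Our main result concerns $n$ uses of a \emph{fine-grained} channel, a class that contains the Gaussian and Laplace channels with any continuous input of finite mutual information. We prove that the redundancy converges to $1-\gamma$ nats, or about $0.61$ bits. When the conditional variance $V$ of the information density is finite, the optimal rate is therefore $nI(X;Y)+\frac12\ln(2\pi e nV)-\gamma+o(1)$. The key step is a converse that improves on the functional information bound and shows that no code beats the Poisson functional representation by a constant. We also give nonsingular channels for which this conclusion fails.
\end{abstract}

\begin{IEEEkeywords}
Relative entropy coding, channel simulation, functional information, ring toss code, \v{S}id\'ak's inequality.
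\end{IEEEkeywords}

\section{Introduction}
Let $X,Y\sim P_{X,Y}$. In relative entropy coding, or channel simulation, an encoder and a decoder share common randomness $Z$ that is independent of $X$. The encoder sees $X$ and sends a message, from which the decoder produces $Y$. To within one bit, the least expected message length is
\begin{equation}
H^*\triangleq\inf_{Z\perp X}H(Y\mid Z).
\end{equation}
The classical bounds \cite{harsha,sfrl} place $H^*$ within a logarithmic gap of $I\triangleq I(X;Y)$. Flamich, Sriramu and Wagner \cite{fsw} raised the lower bound to the functional information $\IF$ (Definition~\ref{def:fi}). Hill, Alajaji, Linder and Flamich \cite{hill} then introduced the ring toss code and obtained, in nats,
\begin{equation}\label{eq:source}
\IF\le H^*\le \IF+1
\end{equation}
for channels with a bounded density ratio.

Two recent papers go further. Flamich et al.\ \cite{journal} prove \eqref{eq:source} without boundedness. Li \cite{li} proves, also without boundedness, that
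\begin{equation}\label{eq:li}
H^*\le \IE+1,\qquad \IF-\gamma\le \IE\le \IF,
\end{equation}
where $\IE$ is his exponential functional information and $\gamma\approx0.577$ is Euler's constant. He also finds the optimal constant term among bounds that depend only on $I$, as $I\to\infty$. These results leave the rate of a given channel undetermined, since the upper bound in \eqref{eq:li} always exceeds the lower bound $\IF$ by at least $1-\gamma$.

The gap persists for $n$ independent channel uses, whose optimal rate we denote by $H_n^*$. For nonsingular channels, $H_n^*=nI+(\frac12+o(1))\ln n$ under regularity conditions \cite{sw,fsw}. Li \cite{li} shows that
\begin{equation}\label{eq:lin}
H_n^*\le nI+\tfrac12\ln\!\big(2\pi e(nV+\pi^2/6)\big)-\gamma,
\end{equation}
where $V$ is the conditional variance of the information density given $Y$. To our knowledge, no matching constant term has been proved in the converse direction for any nonsingular channel.

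Our contributions are the following.
\begin{itemize}
\item We replace the constant $1$ in \eqref{eq:source} by a function $\psi(\IF)<1$, and prove that the resulting bound is optimal at every value of $\IF$ (Theorem~\ref{thm:oneshot}).
\item For fine-grained channels (Definition~\ref{def:fine}), \textbf{we close the gap}: $H_n^*$ equals the functional information plus $1-\gamma+o(1)$ (Theorem~\ref{thm:main}). No boundedness or moment condition is needed beyond $I<\infty$.
\item As a consequence, \eqref{eq:lin} is tight up to $o(1)$ for these channels when $V<\infty$ (Corollary~\ref{cor:exp}). This gives the constant term for the Gaussian channel.
\item We show that ``fine-grained'' cannot be weakened to ``nonsingular'' (Proposition~\ref{prop:erasure}).
\end{itemize}

\subsection{Notation}
Information is measured in nats, so the $\log e$ bits of \cite{hill} appear here as $1$. Random variables take values in Polish spaces, and $I<\infty$ throughout. We write $h$ for differential entropy and $\Ind{\cdot}$ for an indicator. The standard normal density and distribution function are $\varphi$ and $\Phi$, and $\bar\Phi=1-\Phi$. We set $H(Y\mid Z)=\infty$ unless the conditional law of $Y$ is almost surely discrete. Our codes make $Y$ a function of $(X,Z)$, while our converses do not require this. The results thus hold with or without private randomness at the encoder.

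\section{Preliminaries}
Fix a finite, jointly measurable version $r(x,y)$ of $dP_{X,Y}/d(P_X\otimes P_Y)$, and let $\iota=\ln r$ be the information density.

\begin{definition}[Width Function and Functional Information \cite{goc,hill}]\label{def:fi}
The width function of $y$ is $w_y(\ell)\triangleq P_X\{x:r(x,y)\ge\ell\}$. The functional information is $\IF\triangleq\E[h(w_Y)]$.
\end{definition}

Since $I<\infty$, $\IF$ is finite \cite{goc,hill}. Let $U$ be uniform on $(0,1)$ and independent of everything else, and put $L=U\,r(X,Y)$. Given $Y$, the density of $L$ is $w_Y$. Hence
\begin{equation}\label{eq:fi}
\IF=h(L\mid Y)=\E[-\ln w_Y(L)].
\end{equation}
The channel is \emph{singular} if $r(X,Y)$ is almost surely a function of $Y$.

\subsection{The Poisson Functional Representation}
The Poisson functional representation \cite{sfrl} takes $Z$ to be a Poisson process $\{(Y_i,T_i)\}$ with intensity $P_Y\otimes dt$. It outputs the $Y_i$ that minimizes $T_i/r(X,Y_i)$. Let $v_y$ be the conditional density, given $Y=y$, of $r(X,Y)$ multiplied by an independent standard exponential variable. Explicitly,
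\begin{equation}\label{eq:v}
v_y(t)=\int e^{-t/r(x,y)}\,dP_X(x)=\int_0^\infty e^{-s}\,w_y(t/s)\,ds .
\end{equation}
Li \cite{li} proves that this code satisfies
\begin{equation}\label{eq:pfr}
H(Y\mid Z)\le\E[h(v_Y)].
\end{equation}
The right side is the quantity $\IE+1$ in \eqref{eq:li}.

\section{The Sharp One-Shot Bound}
Set $\psi(0)=0$ and, for $a>0$,
\begin{equation}
\psi(a)\triangleq-(e^a-1)\ln(1-e^{-a})=1-\sum_{k\ge1}\frac{e^{-ka}}{k(k+1)}.
\end{equation}
The series shows that $\psi$ is concave and increases from $0$ to $1$.

\begin{theorem}\label{thm:oneshot}
Every channel satisfies
\begin{equation}\label{eq:oneshot}
H^*\le \IF+\psi(\IF).
\end{equation}
For every $a\ge0$, the supremum of $H^*$ over finite-alphabet channels with $\IF=a$ equals $a+\psi(a)$.
\end{theorem}

The upper bound is a short step from \cite{hill}. We run the ring toss code in continuous time and keep a term that is bounded by a constant there. The converse adapts the random-subset example and majorization argument of \cite{li}.

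\begin{proof}
Let $\nu=P_Y\otimes d\ell$ on $\mathcal Y\times(0,\infty)$. Let $Z=\{(Y_i,L_i,T_i)\}$ be a Poisson process with intensity $\nu\otimes dt$, $t>0$. Accept point $i$ if $L_i\le r(X,Y_i)$. Given $X=x$, accepted points arrive at rate $\int r(x,y)\,dP_Y(y)=1$. So there is an earliest one, $K$, and $Y_K\sim P_{Y\mid X=x}$. With $W_i=w_{Y_i}(L_i)$, define
\[
Q(k)=W_k\prod_{i:\,T_i<T_k}(1-W_i).
\]
On any finite set of indices, dropping the factors from outside the set leaves a telescoping sum that is at most $1$. Thus $\sum_kQ(k)\le1$, and $H(Y\mid Z)\le\E[-\ln Q(K)]$.

Given $X$, no point is accepted before time $t$ with probability $e^{-t}$, and this integrates to $1$ over $t$. The Mecke equation \cite[Thm.~4.1]{lp} therefore gives, with $w=w_y(\ell)$,
\begin{align*}
\E[-\ln Q(K)]
&=\E\int\Big(-\Ind{\ell\le r(X,y)}\ln w-\Ind{\ell>r(X,y)}\ln(1-w)\Big)\,d\nu\\
&=\int\big(-w\ln w-(1-w)\ln(1-w)\big)\,d\nu\\
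&=\IF+\E\big[\psi(-\ln w_Y(L))\big].
\end{align*}
The last step uses $-(1-w)\ln(1-w)=w\,\psi(-\ln w)$ and $(Y,L)\sim w\,d\nu$. Jensen's inequality and \eqref{eq:fi} yield \eqref{eq:oneshot}.

For optimality, the case $a=0$ is trivial, so let $a>0$ and $p=e^{-a}$. For large $m$, put $k=\lfloor mp\rfloor$. Let $X$ be a subset of $\{1,\dots,m\}$ whose size is $k+1$ with probability $\alpha$ and $k$ otherwise, uniform given its size. Let $Y$ be a uniform element of $X$. Then $\IF$ is continuous in $\alpha$. It equals $\ln(m/k)\ge a$ at $\alpha=0$ and $\ln(m/(k+1))<a$ at $\alpha=1$, so we may choose $\alpha$ with $\IF=a$.

For any $Z\perp X$ and any set $A$ of $j$ outputs, symmetry gives
\[
\P(Y\in A\mid Z)\le\P(X\cap A\ne\emptyset)=\P(\min X\le j).
\]
The conditional law of $Y$ is thus majorized by the law of $\min X$, and $H(Y\mid Z)\ge H(\min X)$. As $m\to\infty$, $\min X$ converges in law to a geometric variable with parameter $p$. The entropy of that variable is $a+\psi(a)$, and Fatou's lemma finishes the proof.
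\end{proof}

In particular, the constant $1$ in \eqref{eq:source} is approached as $\IF\to\infty$ but is never attained. Theorem~\ref{thm:oneshot} is strictly stronger than \eqref{eq:li} for every singular channel, since there $\IE=\IF$ \cite{li}. It is also strictly stronger whenever $\IF\le0.24$, since then $\psi(\IF)<1-\gamma$. For other channels \eqref{eq:li} can be the better bound, and the next section shows that it is often asymptotically exact.

\section{The Exact Asymptotic Redundancy}
Let $(X_j,Y_j)$, $j=1,\dots,n$, be i.i.d.\ with law $P_{X,Y}$, and collect them into $\bX$ and $\bY$. We write $r(\bx,\by)=\prod_jr(x_j,y_j)$, and use $w_{\by}$, $v_{\by}$, $\IFn$ and $H_n^*$ for the quantities of the product channel. In this section,
\[
R=r(\bX,\bY),\qquad L=UR.
\]
To compare two inputs $x,x'$ of the single-letter channel, put
\[
\bar P_{x,x'}=\frac{P_{Y\mid X=x}+P_{Y\mid X=x'}}2,\qquad
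\theta_{x,x'}(y)=\frac{r(x,y)-r(x',y)}{r(x,y)+r(x',y)},\qquad
m_k(x,x')=\int|\theta_{x,x'}|^k\,d\bar P_{x,x'}.
\]

\begin{definition}[Fine-Grained Channel]\label{def:fine}
The channel $X\to Y$ is fine-grained if, for every $\beta>0$, the set $\{(x,x'):m_4(x,x')<\beta\, m_2(x,x')\}$ has positive $P_X\otimes P_X$-measure.
\end{definition}

Informally, some changes of the input alter the likelihoods by a small but nonzero relative amount. Such pairs of inputs may be arbitrarily rare, and nothing is asked of the remaining inputs.

\begin{theorem}\label{thm:main}
For every fine-grained channel,
\begin{equation}
\lim_{n\to\infty}\big(H_n^*-\IFn\big)=1-\gamma .
\end{equation}
The Poisson functional representation attains $H_n^*$ up to $o(1)$.
\end{theorem}

\begin{corollary}\label{cor:exp}
If the channel is fine-grained and $V\triangleq\E[\mathrm{Var}(\iota(X,Y)\mid Y)]$ is finite, then $V>0$ and
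\begin{equation}
H_n^*=nI+\tfrac12\ln(2\pi e nV)-\gamma+o(1).
\end{equation}
\end{corollary}

\begin{proposition}\label{prop:examples}
Each of the following conditions implies that the channel is fine-grained.
\begin{enumerate}
\item $\mathcal Y$ is finite, and the law of the random vector $P_{Y\mid X}(\cdot\mid X)$ is not purely atomic.
\item $\mathcal X\subseteq\R^d$, and $x\mapsto P_{Y\mid X=x}$ is continuous in total variation. At some non-isolated point of the support of $P_X$, this map is differentiable in quadratic mean with nonsingular Fisher information.
\end{enumerate}
\end{proposition}

The corollary and the proposition are proved in Appendices~\ref{app:exp} and~\ref{app:examples}. The second condition covers additive noise of finite Fisher information on $\R$, with any input whose support has an accumulation point. For example, take $X\sim\mathcal N(0,P)$ and standard Gaussian noise. Then $V=P(P+2)/(2(1+P)^2)$, so
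\[
H_n^*=\frac n2\ln(1+P)+\frac12\ln\frac{\pi e nP(P+2)}{(1+P)^2}-\gamma+o(1).
\]

The converse in Theorem~\ref{thm:main} has a geometric explanation. As in the ring toss picture of \cite{hill}, each codeword throws a superlevel set of $r(\cdot,\by)$ onto the input space. The functional information is the cost when these sets fit together without overlap. We will show that they cannot. Sets of total mass $t$ capture the input with probability at most $1-e^{-t}+o(1)$, which is what independently thrown sets would achieve.

We assume that the channel is fine-grained for the rest of the section.

\subsection{Width Functions Become Flat}
Let $X,X'$ be conditionally i.i.d.\ given $Y$, and put $D=\iota(X,Y)-\iota(X',Y)$.

\begin{lemma}\label{lem:lattice}
The support of $D$ contains nonzero points arbitrarily close to $0$.
\end{lemma}
\begin{proof}
Suppose that $\P(0<|D|<c)=0$ for some $c>0$. The triple $(X,X',Y)$ has density $r(x,y)r(x',y)$ with respect to $P_X\otimes P_X\otimes P_Y$. Where this density is positive, $|\theta|=\tanh(|D|/2)$. Where exactly one of its factors vanishes, $|\theta|=1$. So for almost every $(x,x')$, we have $|\theta_{x,x'}|\in\{0\}\cup[\tanh(c/2),1]$ almost surely under $\bar P_{x,x'}$. This gives $m_4\ge\tanh^2(c/2)\,m_2$, contradicting Definition~\ref{def:fine}.
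\end{proof}

\begin{lemma}\label{lem:flat}
For every $c>0$, both $w_{\bY}(cL)/w_{\bY}(L)$ and $w_{\bY}(cR)/w_{\bY}(R)$ converge to $1/c$ in probability.
\end{lemma}
\begin{proof}
We use the binomial smoothing argument familiar from random walk couplings \cite{lindvall}. Given $\bY$, the variable $S=\ln R+\ln U$ has density $f_{\bY}(s)=e^sw_{\bY}(e^s)$. Let
\[
\Delta_n(t)=\E\|f_{\bY}(\cdot+t)-f_{\bY}\|_1 .
\]
A shift by $t$ moves the density of $\ln U$ by at most $2|t|$ in $L^1$, so $\Delta_n(t)\le2|t|$. Also, $\Delta_n$ is even and subadditive. Hence $\mathcal G=\{t:\Delta_n(t)\to0\}$ is a closed subgroup of $\R$.

Let $d$ lie in the support of $D$, and fix $k\ge1$ and $\delta>0$. Generate each $X_j$ by choosing with a fair coin between two conditionally independent draws given $Y_j$. With probability tending to $1$, there are at least $k$ indices at which the two values of $\iota$ differ by $d$ to within $\delta$. Condition on everything except $U$ and the coins of the first $k$ such indices. Then
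\[
S=\text{constant}+dM+\ln U+\text{error},
\]
where $M\sim\mathrm{Bin}(k,\frac12)$ and the error is a function of the coins, bounded by $k\delta$. Deleting the error moves the density of $S$ by at most $2k\delta$. A shift by $d$ moves the density of $dM+\ln U$ by at most $2\max_i\P(M=i)\le2/\sqrt k$. By convexity of the norm,
\[
\limsup_n\Delta_n(d)\le4k\delta+2/\sqrt k .
\]
Letting $\delta\to0$ and then $k\to\infty$ gives $d\in\mathcal G$. By Lemma~\ref{lem:lattice}, $\mathcal G=\R$.

The first claim now follows from $\E|f_{\bY}(S+t)/f_{\bY}(S)-1|\le\Delta_n(t)$. For the second, fix $b>1$. On the event $\{U\ge1/b\}$ we have $L\le R\le bL$, so
\[
\frac{w_{\bY}(bcL)}{w_{\bY}(L)}\le\frac{w_{\bY}(cR)}{w_{\bY}(R)}\le\frac{w_{\bY}(cL)}{w_{\bY}(bL)}.
\]
The outer ratios converge in probability to $1/(bc)$ and $b/c$. The event has a fixed positive probability and is independent of the middle ratio. Letting $b\downarrow1$ proves the claim.
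\end{proof}

By Fubini's theorem, the lemma remains true when $c$ is random, has a fixed law, and is independent of the other variables in the ratio.

\subsection{Achievability}
Let $\Gamma$ be an independent variable with density $se^{-s}$, $s>0$. Then $\Gamma U$ is standard exponential and $\E\ln\Gamma=1-\gamma$. By \eqref{eq:fi}, \eqref{eq:v} and \eqref{eq:pfr}, the Poisson functional representation satisfies
\[
H(\bY\mid Z)-\IFn\le-\E\ln\frac{v_{\bY}(\Gamma L)}{w_{\bY}(L)}\le-\E\ln\rho_{n,M},
\qquad
\rho_{n,M}\triangleq\int_0^\infty e^{-s}\min\Big\{M,\frac{w_{\bY}(\Gamma L/s)}{w_{\bY}(L)}\Big\}\,ds,
\]
for every $M\ge1$. The ratio inside the integral is at least $1$ when $s\ge\Gamma$, so $e^{-\Gamma}\le\rho_{n,M}\le M$. By Lemma~\ref{lem:flat} and dominated convergence,
\[
\E\ln\rho_{n,M}\to\E\ln\int_0^\infty e^{-s}\min\{M,s/\Gamma\}\,ds .
\]
As $M\to\infty$, this limit increases to $-\E\ln\Gamma$. Therefore
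\begin{equation}\label{eq:ach}
\limsup_n\big(H(\bY\mid Z)-\IFn\big)\le1-\gamma .
\end{equation}

\subsection{Two Lemmas on Half-Spaces}
\v{S}id\'ak's inequality \cite{sidak} says that symmetric Gaussian slabs are positively correlated. Half-spaces need not be, but the next lemma shows that distant ones nearly are. It is related to the centered correlation inequalities of \cite{szw,nt}. The idea of tilting the measure until the set is centered also drives Mulgund's proof of the weak simplex conjecture \cite{mulgund}. We give a short direct argument.

\begin{lemma}\label{lem:sidak}
For every $\varepsilon>0$ there is a $\lambda_0$ with the following property. If $G$ is a standard Gaussian vector in $\R^d$, $u_1,\dots,u_N$ are unit vectors, and $\lambda_1,\dots,\lambda_N\ge\lambda_0$, then
\[
\P\big(\ip{u_i}{G}\le\lambda_i\text{ for all }i\big)\ge\exp\Big(-(1+\varepsilon)\sum_i\bar\Phi(\lambda_i)\Big).
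\]
\end{lemma}
\begin{proof}
The map $c\mapsto\E[c-G_1\mid G_1\le c]=c+\varphi(c)/\Phi(c)$ is an increasing bijection from $\R$ onto $(0,\infty)$. Let $c(\lambda)$ be its inverse. For a closed convex set $K$ with $0$ in its interior, define
\[
\Psi(K)=\min_{v\in\R^d}\E\big[e^{\ip vG}\Ind{G\in K}\big].
\]
The minimum exists because the expectation tends to infinity with $|v|$. Clearly $\Psi(K)\le\P(G\in K)$ and $\Psi(\R^d)=1$. We claim that every half-space $A=\{z:\ip uz\le\lambda\}$ with $|u|=1$ and $\lambda>0$ satisfies
\begin{equation}\label{eq:step}
\Psi(K\cap A)\ge\Phi(c(\lambda))\,\Psi(K).
\end{equation}

Let $v$ be the minimizer for $K\cap A$. Let $\mu$ be the probability measure with density proportional to $e^{\ip vz}\Ind{z\in K}$ with respect to the law of $G$. Then $\Psi(K\cap A)\ge\mu(A)\Psi(K)$, so it suffices to show $\mu(A)\ge\Phi(c(\lambda))$. We may assume $\mu(A)<1$.

Put $\xi=\ip uz$ with $z\sim\mu$. The first-order condition for $v$ gives $\E[\xi\mid\xi\le\lambda]=0$. By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{prekopa}, $\xi$ has density $g\varphi$ with $g$ log-concave. Caffarelli's contraction theorem \cite{caffarelli} states that any such law is the law of $F(G_1)$ for an increasing $1$-Lipschitz map $F$. Writing $\mu(A)=\Phi(c)$, we have $F(c)=\lambda$ and
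\[
\lambda=\E[F(c)-F(G_1)\mid G_1\le c]\le\E[c-G_1\mid G_1\le c].
\]
Hence $c\ge c(\lambda)$, which proves \eqref{eq:step}.

Iterating \eqref{eq:step} bounds the probability in the lemma from below by $\prod_i\Phi(c(\lambda_i))$. As $\lambda\to\infty$, we have $c(\lambda)\to\infty$ and $\lambda-c(\lambda)=\varphi(c(\lambda))/\Phi(c(\lambda))=o(1/\lambda)$. So $-\ln\Phi(c(\lambda))\sim\bar\Phi(\lambda)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:clt}
There is an absolute constant $C$ with the following property. Let $B\in\{\pm1\}^d$ be uniform, and let $u_1,\dots,u_N$ be unit vectors with $\|u_i\|_\infty\le\eta$. For all $\lambda_1,\dots,\lambda_N\in\R$,
\[
\big|\P(\ip{u_i}B\le\lambda_i\text{ for all }i)-\P(\ip{u_i}G\le\lambda_i\text{ for all }i)\big|\le CN^3\eta^{1/4}.
\]
The same holds if some of the inequalities are strict.
\end{lemma}
\begin{proof}
This is Lindeberg's method. Bound the indicator of the orthant from above and below by products of smooth steps of width $\delta$. Under the Gaussian law, these approximations cost $O(N\delta)$. Their third partial derivatives are $O(\delta^{-3})$. Replacing the $B_j$ by the $G_j$ one at a time therefore changes their expectations by $O(\delta^{-3})\sum_j(\sum_i|u_{ij}|)^3=O(\delta^{-3}N^3\eta)$. Take $\delta=\eta^{1/4}$.
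\end{proof}

\subsection{The Converse}
For each $n$, let $Z$ be any variable independent of $\bX$ with $H(\bY\mid Z)<\infty$. Write $q(\by)=\P(\bY=\by\mid Z)$, and call the countable set $\mathcal C=\{\by:q(\by)>0\}$ the codebook. Define
\[
T=\frac{w_{\bY}(R)}{q(\bY)}.
\]
The numerator is the probability that a fresh input scores at least as well as $\bX$, an analogue of the pairwise error probability in the random-coding union bound \cite{ppv}.

\begin{proposition}\label{prop:cover}
For every $t>0$, we have $\P(T\le t)\le t$ and
\[
\limsup_n\P(T\le t)\le1-e^{-t}.
\]
\end{proposition}

\begin{proof}
For $\by\in\mathcal C$, let
\[
A_{\by}=\{\bx:w_{\by}(r(\bx,\by))\le t\,q(\by)\},\qquad
\tau_{\by}=\inf\{\ell\ge0:w_{\by}(\ell)\le t\,q(\by)\}.
\]
The set $A_{\by}$ equals $\{r(\cdot,\by)>\tau_{\by}\}$ or $\{r(\cdot,\by)\ge\tau_{\by}\}$. In both cases $P_X^{\otimes n}(A_{\by})\le t\,q(\by)$. Since $\{T\le t\}=\{\bX\in A_{\bY}\}$ and $\bX\perp Z$, a union bound proves the first claim.

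For the second claim, fix $0<\varepsilon<\min\{1,t\}$ and set $\kappa=\ln(2t/\varepsilon)$. Choose $\sigma\ge3$ with
\[
\sigma^2\ge10\kappa,\qquad 150/\sigma^2\le\varepsilon,\qquad \sigma/2\ge\lambda_0,
\]
where $\lambda_0$ comes from Lemma~\ref{lem:sidak}. Finally, let $\eta\in(0,\frac12]$ be small in terms of these parameters. We take limits in the order $n\to\infty$, $\eta\to0$, $\varepsilon\to0$.

\emph{Step 1: the input lies near the boundary of $A_{\bY}$.}
If $T\le t$, then $\tau_{\bY}\le R$. By the first claim and Lemma~\ref{lem:flat}, outside an event of probability $\varepsilon+o(1)$ we have both $T>\varepsilon$ and $w_{\bY}(e^{-\kappa}R)/w_{\bY}(R)>t/\varepsilon$. These give $w_{\bY}(e^{-\kappa}R)>t\,q(\bY)$, and so $\tau_{\bY}\ge e^{-\kappa}R$. Outside this event, therefore, $T\le t$ implies
\begin{equation}\label{eq:near}
0\le\ln R-\ln\tau_{\bY}\le\kappa .
\end{equation}

\emph{Step 2: turning the sets into half-spaces.}
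Draw fresh independent inputs $X_j'\sim P_X$ and fair signs $B_j$. Set $(X_j^+,X_j^-)=(X_j,X_j')$ if $B_j=1$, and $(X_j^+,X_j^-)=(X_j',X_j)$ otherwise. The pairs $(X_j^+,X_j^-)$ are i.i.d.\ with law $P_X\otimes P_X$. The pairs, the signs and $Z$ are mutually independent, and $B_j$ selects $X_j$ from its pair.

Go through the indices in order, and add $j$ to a set $J$ whenever its pair satisfies $m_4<\eta^5m_2$. Stop once the sum of $m_2$ over $J$ reaches $\sigma^2$. By Definition~\ref{def:fine} and the law of large numbers, this happens with probability $1-o(1)$. Otherwise set $J=\emptyset$. Since $m_2\le1$, on success we have
\begin{equation}\label{eq:J}
\sigma^2\le\sum_{j\in J}m_2(X_j^+,X_j^-)\le\sigma^2+1,\qquad
\sum_{j\in J}m_4(X_j^+,X_j^-)\le\eta^5(\sigma^2+1).
\end{equation}

Let $\mathcal F$ be generated by $Z$, all the pairs, and the signs outside $J$. Given $\mathcal F$, the vector $B=(B_j)_{j\in J}$ is uniform. For $\by\in\mathcal C$, define the $\mathcal F$-measurable quantities
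\begin{align*}
a_j(\by)&=\tfrac12\big(\iota(X_j^+,y_j)-\iota(X_j^-,y_j)\big),\qquad j\in J,\\
b(\by)&=\sum_{j\notin J}\iota(X_j,y_j)+\tfrac12\sum_{j\in J}\big(\iota(X_j^+,y_j)+\iota(X_j^-,y_j)\big).
\end{align*}
When these are finite,
\begin{equation}\label{eq:linear}
\ln r(\bX,\by)=b(\by)+\ip{a(\by)}{B}.
\end{equation}
Call $\by$ \emph{good} if they are finite and
\[
\|a(\by)\|_\infty\le\eta,\qquad \|a(\by)\|_2\ge1,\qquad
\lambda_{\by}\triangleq\frac{\ln\tau_{\by}-b(\by)}{\|a(\by)\|_2}\in[\sigma/2,\,2\sigma].
\]
Goodness is $\mathcal F$-measurable. For good $\by$, the event $\{\bX\in A_{\by}\}$ says that $B$ lies in a half-space. This half-space has threshold $\lambda_{\by}$ and a unit normal whose entries are at most $\eta$ in absolute value.

\emph{Step 3: the chosen codeword is good.}
In this step we condition on the pairs but not on $Z$, and we assume \eqref{eq:J}. The variables $(Y_j,B_j)$ are then independent over $j$, with
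\[
Y_j\sim\bar P_{X_j^+,X_j^-},\qquad \E[B_j\mid Y_j]=\theta_j\triangleq\theta_{X_j^+,X_j^-}(Y_j).
\]
Moreover, $a_j\triangleq a_j(\bY)=\operatorname{artanh}\theta_j$. Put $s^2=\sum_{j\in J}\theta_j^2$. By \eqref{eq:J},
\[
\P\Big(\max_{j\in J}|\theta_j|>\eta/2\Big)\le16\eta(\sigma^2+1),\qquad
\E s^2\in[\sigma^2,\sigma^2+1],\qquad
\mathrm{Var}(s^2)\le\eta^5(\sigma^2+1).
\]
So, except with probability $O_\sigma(\eta)$, we have $\max_j|\theta_j|\le\eta/2$ and $0.9\sigma\le s\le1.1\sigma$. For $0<|\theta|\le\frac14$, the ratio $\operatorname{artanh}(\theta)/\theta$ lies in $[1,1.1]$. Hence
\[
\|a\|_\infty\le\eta,\qquad 0.9\sigma\le\|a\|_2\le1.21\sigma,\qquad 0.81\sigma^2\le\ip a\theta\le1.34\sigma^2 .
\]
Given $\bY$ as well, $\ip aB$ has mean $\ip a\theta$ and variance at most $\|a\|_2^2\le1.5\sigma^2$. By Chebyshev's inequality, it is within $\sigma^2/10$ of its mean except with probability $150/\sigma^2\le\varepsilon$. If \eqref{eq:near} also holds, then \eqref{eq:linear} and $\kappa\le\sigma^2/10$ give
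\[
0.61\sigma^2\le\ln\tau_{\bY}-b(\bY)\le1.44\sigma^2,
\]
so $\bY$ is good. Combining this with Step 1,
\begin{equation}\label{eq:bad}
\P(T\le t,\ \bY\text{ is not good})\le2\varepsilon+O_\sigma(\eta)+o(1).
\end{equation}

\emph{Step 4: good codewords leave room uncovered.}
Let $p_{\by}=\P(\bX\in A_{\by}\mid\mathcal F)$ and $\Lambda=\sum_{\by\in\mathcal C}p_{\by}$, so that $\E\Lambda\le t$. Take $\eta$ so small that $C\eta^{1/4}\le\frac\varepsilon2\bar\Phi(2\sigma)$. By Lemma~\ref{lem:clt} with $N=1$, every good $\by$ satisfies
\[
\bar\Phi(\lambda_{\by})\le(1+\varepsilon)p_{\by},\qquad p_{\by}\ge\tfrac12\bar\Phi(2\sigma).
\]
The event $\{\Lambda\le t/\varepsilon\}$ has probability at least $1-\varepsilon$. On it, there are at most $N=\lceil2t/(\varepsilon\bar\Phi(2\sigma))\rceil$ good codewords. Crucially, $N$ depends on neither $\eta$ nor $n$. On this event, Lemmas~\ref{lem:sidak} and~\ref{lem:clt} give
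\[
\P(\bX\notin A_{\by}\text{ for all good }\by\mid\mathcal F)\ge e^{-(1+\varepsilon)^2\Lambda}-CN^3\eta^{1/4}.
\]
Taking expectations and using Jensen's inequality,
\[
\P(\bX\in A_{\by}\text{ for some good }\by)\le1-e^{-(1+\varepsilon)^2t}+\varepsilon+CN^3\eta^{1/4}.
\]
This bounds $\P(T\le t,\ \bY\text{ is good})$. Adding \eqref{eq:bad} and taking the limits proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $H(\bY\mid Z)=\E[-\ln q(\bY)]$, equation \eqref{eq:fi} gives
\begin{equation}\label{eq:split}
H(\bY\mid Z)-\IFn=\E\ln\frac{w_{\bY}(UR)}{w_{\bY}(R)}+\E\ln T .
\end{equation}
The first logarithm is nonnegative, and it converges in probability to $-\ln U$ by Lemma~\ref{lem:flat}. By Fatou's lemma, the limit inferior of its expectation is at least $1$. For the second term, write
\[
\E\ln T=\int_1^\infty\P(T>t)\,\frac{dt}t-\int_0^1\P(T\le t)\,\frac{dt}t .
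\]
By Proposition~\ref{prop:cover}, the last integrand is at most $1$. Applying Fatou's lemma to both integrals gives
\[
\liminf_n\E\ln T\ge\int_1^\infty\frac{e^{-t}}t\,dt-\int_0^1\frac{1-e^{-t}}t\,dt=-\gamma .
\]
The limit inferior of \eqref{eq:split} is thus at least $1-\gamma$ for every sequence of codes. Together with \eqref{eq:ach}, this proves the theorem.
\end{proof}

\section{Nonsingularity Is Not Enough}
Singularity alone decides the coefficient of $\ln n$ in $H_n^*$ \cite{sw,fsw}. One might hope that Theorem~\ref{thm:main} likewise holds for all nonsingular channels. Random linear codes show that it does not.

For a prime $p$, let $X$ equal an erasure symbol $*$ with probability $\frac12$, and otherwise be uniform on $\mathbb F_p$. Let $Y=X$ if $X\ne*$, and let $Y$ be uniform on $\mathbb F_p$ if $X=*$. Given $Y$, the ratio $r(X,Y)$ takes both of the values $1$ and $p$, so the channel is nonsingular.

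\begin{proposition}\label{prop:erasure}
For this channel, $\sup_n(H_n^*-\IFn)=O(p^{-1}\ln p)$ as $p\to\infty$.
\end{proposition}
\begin{proof}
Put $\mu=2/(p-1)$. A nonnegative integer variable with mean at most $\mu$ has entropy at most $g=(1+\mu)\ln(1+\mu)-\mu\ln\mu$. Let $\mathcal S$ be the set of unerased positions and $K=|\mathcal S|$. Then $L=Up^K$ is independent of $\bY$. The variable $K-\lceil\log_pL\rceil=\lfloor-\log_pU\rfloor$ has mean $1/(p-1)$, so $H(K\mid L)\le g$. Therefore
\[
\IFn=h(L\mid K)+I(K;L)\ge\E[K]\ln p+H(K)-g .
\]

Let $Z$ consist of i.i.d.\ uniform vectors $z_0,z_1,\ldots\in\mathbb F_p^n$. Let $M$ be the least integer such that the restrictions of $z_1,\dots,z_M$ to $\mathcal S$ span $\mathbb F_p^{\mathcal S}$. Using only coordinates in $\mathcal S$, the encoder finds $c\in\mathbb F_p^M$ such that $\bY=z_0+\sum_ic_iz_i$ agrees with $\bX$ on $\mathcal S$. Because of $z_0$, the other coordinates of $\bY$ are uniform and independent of $\bX$, so the simulation is exact. Also, $M\ge K$ and $\E[M-K]\le\sum_{j\ge1}(p^j-1)^{-1}\le\mu$. Hence
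\[
H(\bY\mid Z)\le H(M)+\E[M]\ln p\le H(K)+g+(\E[K]+\mu)\ln p .
\]
The redundancy is at most $2g+\mu\ln p=O(p^{-1}\ln p)$.
\end{proof}

For large $p$, this is below $1-\gamma$. By \eqref{eq:li}, the bound $\IE+1$ is then loose by a constant at every blocklength.

\section{Discussion}
We have found the worst-case one-shot redundancy over the functional information at each of its values, and the limiting redundancy of every fine-grained memoryless channel. The functional information is not asymptotically achievable for these channels. Their optimal rate is instead the Poisson bound of \cite{li}, up to $o(1)$. Both theorems concern the conditional entropy, so the usual one-bit rounding of prefix codes is a separate matter.

Theorem~\ref{thm:main} does not cover finite input alphabets, and in particular we do not know the constant term for the binary symmetric channel. Proposition~\ref{prop:erasure} shows that algebraic structure can matter in this case. We conjecture that the limit is $1-\gamma$ whenever $D$ is not supported on a lattice. Lemma~\ref{lem:flat} and the achievability bound \eqref{eq:ach} need only this weaker assumption. What is missing is a substitute for Lemma~\ref{lem:sidak} when the coefficients $a_j$ are not small.

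\appendices

\section{Proof of Corollary~\ref{cor:exp}}\label{app:exp}
We have $\E D^2=2V$, so $V>0$ by Lemma~\ref{lem:lattice}. With $S=\ln R+\ln U$, a change of variables gives $\IFn=h(S\mid\bY)+nI-1$. By Theorem~\ref{thm:main}, it suffices to prove
\[
h(S\mid\bY)=\tfrac12\ln(2\pi enV)+o(1).
\]
The upper bound follows from $\E\,\mathrm{Var}(S\mid\bY)=nV+1$, the Gaussian maximum entropy bound and Jensen's inequality.

For the lower bound, let $g_n$ be the conditional density of $\tilde S=(S-\E[\ln R\mid\bY])/\sqrt n$ given $\bY$. Let $\phi$ be the $\mathcal N(0,V)$ density. By the central limit theorem, $\tilde S$ converges in law to $\mathcal N(0,V)$. Put
\[
\chi(t)=\E e^{itD}=\E\big|\E[e^{it\iota(X,Y)}\mid Y]\big|^2\in[0,1].
\]
Then $\chi(t)=1-Vt^2+o(t^2)$ near $0$, and Lemma~\ref{lem:lattice} gives $\chi(t)<1$ for $t\ne0$. By Plancherel's theorem,
\[
\E\|g_n\|_2^2=\frac{\sqrt n}{2\pi}\int_\R\frac{\chi(t)^n}{1+t^2}\,dt .
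\]
For each fixed $A>0$, the contribution of $|t|\le A$ tends to $1/(2\sqrt{\pi V})=\|\phi\|_2^2$.

To bound the remainder, let $k(t)=(1-|t|)_+$. Its Fourier transform is nonnegative, and $\chi^n$ is a nonnegative characteristic function. Hence, uniformly in $a$,
\[
\int k(t-a)\chi(t)^n\,dt\le\int k(t)\chi(t)^n\,dt=O(n^{-1/2}).
\]
The contribution of $|t|>A$ is therefore $O(1/A)$ uniformly in $n$, and $\E\|g_n\|_2^2\to\|\phi\|_2^2$. Also $\E\int g_n\phi=\E\phi(\tilde S)\to\|\phi\|_2^2$. It follows that $\E\|g_n-\phi\|_2^2\to0$.

For $\delta>0$, the inequality $\ln x\le x-1$ gives
\[
\E\int g_n\ln g_n\le\E\ln(\phi(\tilde S)+\delta)+\E\int\frac{g_n^2}{\phi+\delta}-1 .
\]
The right side tends to $\int\phi\ln(\phi+\delta)+\int\phi^2/(\phi+\delta)-1$, which is at most $\int\phi\ln(\phi+\delta)$. Letting $\delta\downarrow0$ yields $\liminf_nh(\tilde S\mid\bY)\ge h(\phi)$, as required.

\section{Proof of Proposition~\ref{prop:examples}}\label{app:examples}
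\emph{Part 1.} The non-atomic part of the law gives positive mass to the relative interior of some face of the simplex. For any $\beta>0$, this relative interior is a countable union of sets within which any two vectors satisfy $\max_y\theta(y)^2<\beta$. One of these sets has positive non-atomic mass. With positive probability, two independent inputs give distinct vectors in that set, and then $m_4<\beta m_2$.

\emph{Part 2.} In terms of densities $p,p'$ of the two output laws,
\[
m_k=\int\frac{|p-p'|^k}{2(p+p')^{k-1}} .
\]
The integrand is Lipschitz in $(p,p')$, so $m_2$ and $m_4$ are continuous in $(x,x')$. It therefore suffices to find pairs in the support of $P_X$ with $m_2>0$ and $m_4/m_2\to0$.

Let $x_0$ be the given point. Choose support points $x_i\to x_0$, distinct from $x_0$, such that $(x_i-x_0)/|x_i-x_0|$ converges to a unit vector $u$. Let $p_i$ be the corresponding densities and $\dot\ell$ the score at $x_0$. Differentiability in quadratic mean gives
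\[
\zeta_i\triangleq\frac{\sqrt{p_i}-\sqrt{p_0}}{|x_i-x_0|}\longrightarrow\zeta\triangleq\tfrac12\ip u{\dot\ell}\sqrt{p_0}\quad\text{in }L^2 .
\]
Here $\zeta\ne0$ because the Fisher information is nonsingular. With $\theta_i=\theta_{x_i,x_0}$, the function $\theta_i^2(p_i+p_0)/2$ lies between $\frac12(\sqrt{p_i}-\sqrt{p_0})^2$ and $(\sqrt{p_i}-\sqrt{p_0})^2$. Thus
\[
\frac{m_4(x_i,x_0)}{m_2(x_i,x_0)}\le\frac{2\int\theta_i^2\zeta_i^2}{\int\zeta_i^2}.
\]
The right side tends to $0$, because $|\theta_i|\le1$, $\theta_i\to0$ in $p_0$-probability, and $\zeta$ vanishes wherever $p_0$ does.

\end{document}
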